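# Sharp twin-peak QPO bounds on black holes surrounded by dust and Kiselev fields in Quantum Fluctuation Modified Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the twin-peak quasi-periodic oscillation (QPO) inverse problem for the static dust-field black hole of quantum fluctuation modified gravity, which has dust strength $K$ and quantum-fluctuation parameter $\alpha$. In the relativistic precession (RP), warped-disk (WD) and epicyclic-resonance (ER4) models, every black hole of the family reproduces any frequency pair at exactly one mass and radius. The recently reported intervals $K\in(0,0.5)$ and $\alpha\in(0.3,0.6)$ are therefore set by the priors. Our main result is a sharp upper bound on the inferred mass. Among all black holes with any number of positive Kiselev terms decaying at least as fast as the dust term, the extremal dust-field black hole has the largest mass. This maximum falls strictly with $\alpha$, from infinity to the Schwarzschild value, so a dynamical mass can bound $\alpha$ without any prior on the surrounding matter. For nonrotating holes, GRO J1655−40 and XTE J1550−564 give $\alpha<0.43$ (RP) and $\alpha<0.51$ (WD) at $2\sigma$. We also obtain upper limits on $K$ that remain valid for prograde spin in the standard rotating extension.

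**Keywords:** Quantum fluctuation modified gravity, Dust field, Kiselev black holes, QPO

## I. Introduction

Quantum fluctuation modified gravity (QFMG) arises when the expectation value of the metric fluctuation is retained in the gravitational action [1,2]. Its simplest version has a single coupling $\alpha$. Black holes surrounded by Kiselev's anisotropic field [3] were constructed in this theory in Ref. [4], and thin disks around them were studied in Ref. [5].

Twin-peak QPOs probe such solutions near the innermost stable circular orbit (ISCO). Shermatova et al. [6] fitted the dust-field solution to four sources with the RP, WD and ER4 models [7–9]. Their Markov Chain Monte Carlo analysis gave $K\in(0,0.5)$ and $\alpha\in(0.3,0.6)$ at $2\sigma$. Each fit determined four parameters from two frequencies, without an independent mass.

Related work has shown the importance of such a mass. Khan et al. [10] found numerically that the parameters of a charged Simpson–Visser–AdS metric are strongly degenerate, and that the Schwarzschild RP model underestimates the dynamical masses of two microquasars. Murodov [11] noted, for another metric, that a frequency pair alone only traces the mass as a function of the deformation. For the Kerr metric, the RP equations were inverted analytically by Ingram and Motta [12]. The closest general inequality known to us is that of Peng and Liu [13]. They bound the light-ring frequency in terms of the fall-off exponent of the matter, without claiming sharpness for that bound.

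Here we prove a sharp bound for the timelike orbits that produce QPOs, including the ISCO, and identify the black hole that attains it. The bound concerns the metric only, so it applies in any theory with multi-component Kiselev solutions. Throughout we adopt, as in Ref. [6], geodesic motion of the emitting matter.

Section II describes the solutions and their horizons, and Sec. III treats circular motion. Section IV solves the inverse problem and proves the mass bound. Section V gives the observational constraints and the effect of spin, and Sec. VI concludes. We set $G=c=1$.

## II. Black hole solutions in QFMG surrounded by anisotropic fields

Consider

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2m(r)}{r}.$$

For Kiselev fields with densities $\rho_i$ and equation-of-state parameters $\omega_i$, the field equations of Refs. [4,6] reduce to

$$\frac{2m'}{r^2}=\frac{4\pi}{1-\alpha}\sum_i(2-3\alpha+\alpha\omega_i)\rho_i,\qquad
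-\frac{m''}{r}=\frac{4\pi}{1-\alpha}\sum_i(1+3\omega_i-4\alpha\omega_i)\rho_i .$$

These equations are linear, so non-interacting components superpose as they do in general relativity [3,14]:

$$f=1-\frac{2M}{r}+\sum_i\frac{q_i}{r^{k_i}},\qquad k_i=\frac{2(1+3\omega_i-4\alpha\omega_i)}{2-3\alpha+\alpha\omega_i}.\tag{1}$$

For a single dust field, $\omega=0$, this is the metric of Ref. [6]:

$$f=1-\frac{2M}{r}+\frac{K}{n-1}\left(\frac Mr\right)^{n},\qquad n=\frac{2}{2-3\alpha}.\tag{2}$$

Here $K$ is measured in units of $M^n$, as in that work. We take $0<\alpha<2/3$, which is exactly the range in which $n>1$ and $M$ is the total mass.

The other exponents obey

$$k_i-n=\frac{12(1-\alpha)(1-2\alpha)\,\omega_i}{(2-3\alpha)(2-3\alpha+\alpha\omega_i)},\qquad
k_i-4=\frac{6(2\alpha-1)(1-\omega_i)}{2-3\alpha+\alpha\omega_i}.$$

For $0\le\omega_i\le1$, non-negative densities correspond to $q_i\ge0$, and

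$$k_i\ge\min(n,4).\tag{3}$$

### A. Horizon structure

For $n>1$, let $\mathcal B_n$ be the class of metrics (1) with $M>0$, finitely many terms, $q_i\ge0$ and $k_i\ge n$, for which $f$ has a zero. We denote the largest zero by $r_+$.

The function $f$ is convex in $1/r$. It follows that $r>r_+$ if and only if $f>0$ and $f'>0$. The conditions $f(r_+)=0$ and $f'(r_+)\ge0$ give

$$2M\,\frac{n-1}{n}\le r_+\le2M.\tag{4}$$

For the dust field, $f=f'=0$ can be solved explicitly. A horizon exists for $0\le K\le K_{\rm ext}$, and the extremal horizon lies at $r_e$, where

$$r_e=3\alpha M,\qquad K_{\rm ext}=(3\alpha)^{n}.\tag{5}$$

## III. Test particle motion and fundamental frequencies

### A. Circular motion

The Keplerian and radial epicyclic frequencies are

$$\Omega_K^2=\frac{f'}{2r},\qquad \eta\equiv\frac{\Omega_r^2}{\Omega_K^2}=\left(3+\frac{rf''}{f'}\right)f-2rf'.$$

At a radius $r>r_+$, put $u=M/r$ and $w_i=q_ir^{-k_i}$, and define

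$$v^2=r^2\Omega_K^2=u-\frac12\sum_ik_iw_i,\qquad y=\frac{f}{2v^2},\qquad \tau=\frac{1}{2v^2}\sum_ik_i(k_i-1)w_i .$$

Let $p+1$ be the mean of the $k_i$ with weights $k_i(k_i-1)w_i$, and put $h=p+\tau$. Thus $p>0$, and $p=n-1$ for dust. In the Schwarzschild case $\tau=0$, and $p$ plays no role.

Substitution gives

$$\eta=(1+\tau)f-4v^2=2v^2\big[(1+\tau)y-2\big],\tag{6}$$

$$1=f+2v^2+\sum_i(k_i-1)w_i.\tag{7}$$

With a dot denoting $r\,d/dr$, we have $\dot f=2v^2$ and $\dot\tau=-h\tau$, together with

$$\frac{\dot v}{v}=\frac{\tau-1}{2},\qquad \frac{\dot\Omega_K}{\Omega_K}=\frac{\tau-3}{2},\qquad \dot\eta=2v^2\,(3-\tau-h\tau y).\tag{8}$$

### B. ISCO and the stable orbits

**Result 1.** *For a black hole in $\mathcal B_n$, at every $r>r_+$ with $0\le\eta<1$,*

$$\tau<1,\qquad y>1,\qquad \tau y<3+\tau,\qquad \dot\eta>0.\tag{9}$$

*Each value $\eta\in[0,1)$ is attained at exactly one radius outside the horizon, and that orbit is timelike. In particular, the ISCO is unique.*

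The case $\tau=0$ is immediate, so assume $\tau>0$. We first express the existence of a horizon through quantities at the orbit. Taylor's formula for $(1+z)^{k_i}$, followed by Jensen's inequality in $k_i$, gives for $z\ge0$

$$f\!\left(\frac r{1+z}\right)\ge2v^2\big[y-z+\tau\Psi(z)\big],\qquad \Psi(z)=\int_0^z(z-t)(1+t)^{p-1}dt .\tag{10}$$

Equality holds for a single power law. At $z=r/r_+-1$ the left side vanishes, so

$$y\le z-\tau\Psi(z).\tag{11}$$

Let $b=\max(1-p,0)$. Bernoulli's inequality gives $(1+t)^{p-1}\ge1/(1+bt)$. Inserting this into $\Psi$ and maximizing the right side of (11) over $z$, we obtain

$$\tau y\le\Phi(b/\tau),\qquad \Phi(x)=\frac{e^x-1-x}{x^2}=\frac12+\frac x6+\dots\tag{12}$$

The function $\Phi$ is increasing and convex for $x\ge0$.

By (6), $\eta\ge0$ means $y\ge2/(1+\tau)$. If $\tau\ge1$, this gives $\tau y\ge1$, whereas (12) gives $\tau y\le\Phi(1)=e-2<1$. Hence $\eta\ge0$ alone implies $\tau<1$ and $y>1$. The orbit is timelike because $f>v^2$.

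Equation (7) gives $1\le2v^2(y+1+\tau)$. Combined with (6) and $\eta<1$, this yields $\tau y<3+\tau$.

By (8), it remains to show that $h\tau y<3-\tau$. Note that $3-\tau>2$. There are four cases.

- If $p<1-5\tau/3$, then $h\tau y<(1-2\tau/3)(3+\tau)<3-\tau$.
- If $1-5\tau/3\le p\le1$, then $\tau y\le\Phi(5/3)<0.95$ and $h<2$.
- If $1\le p\le2$, then $\tau y\le1/2$ and $h<3$.
- If $p\ge2$, then $(1+t)^{p-1}\ge1+(p-1)t$. Since $z>y>1$ in (11), we have $\Psi(z)\ge(p+2)z^2/6$. Therefore

$$\tau y\le\frac{y(z-y)}{\Psi(z)}\le\frac{3}{2(p+2)},\tag{13}$$

and $h\tau y<3/2$.

This proves (9).

Just outside a nondegenerate horizon, $\eta\to-4v^2<0$. Just outside a degenerate one, $\tau\to\infty$, which also forces $\eta<0$. At infinity $\eta\to1$. Every level in $[0,1)$ is therefore crossed. Each crossing is upward, so it is unique. ∎

We write

$$F(\eta)=M\Omega_K$$

for the dimensionless frequency of this orbit. By (8) and (9), $F$ decreases with $\eta$. Because $\dot\eta\neq0$, the implicit function theorem makes $F$ a continuously differentiable function of the metric parameters. For Schwarzschild,

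$$F_S(\eta)=\left(\frac{1-\eta}{6}\right)^{3/2}.$$

## IV. Quasiperiodic oscillations

In each model, the upper and lower peaks $\nu_U>\nu_L>0$ determine the two geodesic frequencies:

$$(\nu_K,\nu_r)=\begin{cases}(\nu_U,\ \nu_U-\nu_L)&\text{RP},\\ (\nu_U-\tfrac12\nu_L,\ \nu_U-\nu_L)&\text{WD},\\ \big(\tfrac12(\nu_U+\nu_L),\ \tfrac12(\nu_U-\nu_L)\big)&\text{ER4}.\end{cases}$$

In all three cases $\eta=\nu_r^2/\nu_K^2$ lies in $(0,1)$. A 3:2 pair has $\eta=1/9$, $1/4$ and $1/25$, respectively.

By Result 1, the pair fixes $r/M$, and then the mass:

$$M=R\,M_S,\qquad R=\frac{F(\eta)}{F_S(\eta)},\qquad M_S=\frac{32312\ {\rm Hz}}{\nu_K}\,F_S(\eta)\,M_\odot .\tag{14}$$

Here $M_S$ is the mass that the same pair would give in the Schwarzschild metric.

### A. Radius of the QPO orbit

For dust, Eq. (7) reads $f=1-2v^2(1+\tau/n)$, which makes (6) linear in $v^2$. The inverse problem then has the explicit solution

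$$v^2=\frac{1+\tau-\eta}{2(1+\tau)(1+\tau/n)+4},\qquad \frac Mr=u=v^2\left(1+\frac{\tau}{n-1}\right),\qquad K=\frac{2\tau v^2}{n\,u^{n}},\qquad F=uv.\tag{15}$$

At fixed $\eta$ and $n$, the map $K\mapsto\tau$ is continuous. It is also injective, because (15) recovers $K$ from $\tau$. Hence $\tau$ increases from zero as $K$ runs from $0$ to $K_{\rm ext}$, and (15) parametrizes all the black hole solutions.

### B. Response to the surrounding field

Add a small term $\delta q\,r^{-k}$ to $f$ at fixed $M$, and write $w=\delta q\,r^{-k}$. At fixed radius,

$$\delta f=w,\qquad \delta v^2=-\frac{kw}{2},\qquad \delta\tau=\frac{k(k-1+\tau)\,w}{2v^2}.$$

Therefore

$$\delta\eta=w\big[yk(k-1+\tau)+2k+1+\tau\big],\qquad \delta\ln\Omega_K=-\frac{kw}{4v^2}.$$

To keep $\eta$ fixed, the orbit moves by $\delta\ln r=-\delta\eta/\dot\eta$. Using (8), we find

$$\delta\ln F=C\,g(k)\,r^{-k}\,\delta q,\qquad g(k)=yk(k-1+\tau)+\gamma k+1+\tau,\tag{16}$$

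where

$$C=\frac{3-\tau}{2\dot\eta}>0,\qquad \gamma=1+\frac{h\tau y}{3-\tau}\ge1.$$

The response is linear in $\delta f$. A change of an exponent is therefore obtained by differentiating (16) in $k$, with $r$, $C$ and the coefficients of $g$ held fixed. Primes on $g$ denote this derivative. We need three properties of $g$.

**(i) Positivity.** We have $g(k)>0$ for $k\ge1$. Thus $F$ increases strictly with every $q_i$, and in particular with $K$.

**(ii) Strict log-concavity for $k\ge1$.** The derivative of $g'^2-gg''$ is $g'g''>0$. At $k=1$,

$$g'^2-gg''=(y-1)^2+y^2\tau^2+2y\tau(\gamma-1)+\gamma^2-1>0 .$$

**(iii) Slope at extremality.** For the extremal black hole with the single exponent $n$,

$$g'(n)<\ell\,g(n),\qquad \ell=\ln(r/r_e).\tag{17}$$

To prove (17), put $x=p\ell$. The condition $f'(r_e)=0$ gives $nw_1/(2u)=e^{-x}$. Hence

$$\tau=\frac{p}{e^x-1},\qquad \ell h=\frac{x}{1-e^{-x}}\ge1+\frac x2 .$$

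Also $\ell>\ln2$, since $z>1$ in (11). From (16),

$$\ell g(n)-g'(n)=\gamma(\ell n-1)+\ell(1+\tau)-y\,(n+h-\ell nh).$$

Since $\tau<1$, we have $\ell n>\ell h>1$. The first two terms therefore sum to at least $\ell(2+h)-1>2\ell$. The last bracket is at most $h-nx/2=\tau B$, where

$$B=1+(e^x-1)\left(1-\frac{n\ell}{2}\right).$$

It is enough to show that $\tau yB<2\ell$.

If $\ell\ge2$, then $B\le1$ and $\tau y<4\le2\ell$, as required.

If $\ln2<\ell<2$, we use $e^x-1\le x/(1-x/2)$, which holds for $0\le x<2$. For $p<1$ it gives

$$\frac b\tau=\frac{(1-p)(e^x-1)}{p}\le\frac{(1-p)\,\ell}{1-p\ell/2}\le\ell,$$

while $b=0$ for $p\ge1$. By (12), $\tau y\le\Phi(\ell)$. Since $\Phi(\ln2)<0.64<\ln 2$ and $\Phi(2)<1.1$, convexity gives $\Phi(\ell)<\ell$ on this interval.

It remains to bound $B$. If $n\ell\ge2$, then $B\le1$. Otherwise $x<2-\ell$, and

$$B-1\le x\,\frac{1-x/2-\ell/2}{1-x/2}\le x\left(1-\frac\ell2\right)<\frac{(2-\ell)^2}{2}<1 .$$

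In both cases $B<2$, so $\tau yB<2\ell$. ∎

### C. Maximum mass

Let $F_e(\eta,n)$ be the value of $F$ for the extremal dust-field black hole, and put $R_e=F_e/F_S$.

**Result 2 (main result).** *For every $n>1$, every $\eta\in[0,1)$ and every black hole in $\mathcal B_n$,*

$$F_S(\eta)\le F(\eta)\le F_e(\eta,n),\qquad\text{equivalently}\qquad M_S\le M\le R_e\,M_S .\tag{18}$$

*The lower bound is attained only by Schwarzschild. The upper bound is attained only by the extremal black hole (2) with exponent $n$. The function $R_e$ decreases continuously and strictly with $n$, from $\infty$ as $n\to1$ to $1$ as $n\to\infty$.*

The case $\eta=0$ is a sharp bound on the ISCO frequency.

Scaling all the $q_i$ down to zero lowers $f$ and so preserves the horizon. The lower bound and its equality case then follow from (i).

For the upper bound, set $M=1$. Fix the number of terms and a largest allowed exponent. By (4) and $f(r_+)=0$, the amplitudes are bounded, and the set of black hole parameters $(q_i,k_i)$ is compact. Thus $F$ has a maximum on this set. We determine every maximizer in three steps.

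1. *The maximizer is extremal.* If $f$ were negative somewhere, an amplitude could be increased without losing the horizon. This would raise $F$, by (i). Hence $\min f=0$, attained at a degenerate horizon $r_e$.

2. *Only one exponent is present.* Put $\beta_i=q_ir_e^{-k_i}$, $\ell=\ln(r/r_e)$ and $H(k)=g(k)e^{-k\ell}$. Any variation of the $\beta_i$ and $k_i$ with $\sum_i\beta_i$ fixed keeps $f(r_e)=0$, so a horizon remains. By (16),
$$\delta\ln F=C\sum_i\big[H(k_i)\,\delta\beta_i+\beta_iH'(k_i)\,\delta k_i\big].$$
Suppose that $k_1<k_2$ both have positive amplitude. Amplitude can be transferred in either direction, so $H(k_1)=H(k_2)$. By (ii), $H$ is strictly log-concave, and therefore $H'(k_1)>0$. Raising $k_1$ is allowed and increases $F$, which is a contradiction.

3. *The exponent equals $n$.* The maximizer is now an extremal single power law with some exponent $k_*\ge n$. Property (iii), applied to $k_*$, gives $H'(k_*)<0$. If $k_*>n$, lowering it increases $F$, which is again a contradiction.

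Every member of $\mathcal B_n$ lies in one of these compact sets. This proves the upper bound and its equality case.

An extremal hole with exponent $n'>n$ belongs to $\mathcal B_n$ but is not the maximizer. Hence $F_e(\eta,n')<F_e(\eta,n)$. Continuity follows from that of $F$ and from (5).

As $n\to\infty$, Eq. (13) and $y>1$ give $\tau\to0$. Then $F_e\to F_S$ by (15).

For the other limit, take $n\le3/2$, so that $\Psi(z)\le\frac43z^{3/2}$. In the extremal case (10) is an equality and $f\ge0$ everywhere. Consequently

$$y\ge\max_z\left(z-\tfrac43\tau z^{3/2}\right)=\frac{1}{12\tau^2}.$$

Together with $\tau y<4$, this gives $\tau>1/48$. Equation (15) gives $v^2\ge(1-\eta)/12$, so $F_e\ge v^3\tau/(n-1)\to\infty$ as $n\to1$. ∎

To evaluate the bound, put $s=(3\alpha u)^{n-1}$ and $\tau=(n-1)s/(1-s)$. Then

$$\eta=(1+\tau)\left[1-2u\left(1-\frac sn\right)\right]-4u(1-s),\qquad F_e=\sqrt{u^3(1-s)} .\tag{19}$$

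The entries of Table I can be checked by substitution in (19).

**Table I.** Largest mass ratio $R_e$ for a 3:2 pair. The orbital radius $r/M$ is in parentheses.

| $\alpha$ | $K_{\rm ext}$ | RP | WD | ER4 |
|---|---|---|---|---|
| 0.2 | 0.48 | 2.56 (2.83) | 2.49 (3.53) | 2.61 (2.55) |
| 0.3 | 0.83 | 1.72 (4.21) | 1.67 (5.20) | 1.75 (3.81) |
| 1/3 | 1 | 1.55 (4.66) | 1.50 (5.74) | 1.57 (4.22) |
| 0.4 | 1.58 | 1.28 (5.52) | 1.24 (6.74) | 1.30 (5.02) |
| 0.45 | 2.52 | 1.14 (6.08) | 1.12 (7.36) | 1.16 (5.56) |
| 0.5 | 5.06 | 1.05 (6.50) | 1.04 (7.79) | 1.06 (5.98) |

### D. Allowed region in the $(K,\alpha)$ plane

For dust with fixed $K>0$, the frequency $F$ decreases strictly with $\alpha$. To see this, set $M=1$, so that $q=K/(n-1)$. By (16), $\partial_nF$ has the sign of

$$S=\frac{g'(n)}{g(n)}-\ln r-\frac1p .$$

The explicit form of $g$ gives $g'(n)/g(n)<1/n+1/h$. Equation (7) and $y>1$ give $4v^2<1$, so $r=p/(hv^2)>4p/h$. With $\varphi(x)=\ln x+1/x$, it follows that

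$$S<\frac1n-\ln4+\varphi(h)-\varphi(p).$$

The function $\varphi$ decreases on $(0,1]$ and increases afterwards, and $p<h<p+1$. If $p\le1$, then $\varphi(h)-\varphi(p)\le\ln2-\frac12$ and $1/n<1$. If $p\ge1$, then $\varphi(h)-\varphi(p)<\ln2$ and $1/n\le\frac12$. In both cases $S<\frac12-\ln2<0$.

Combining this with (i) and Results 1 and 2 gives the complete solution of the inverse problem.

**Result 3.** *Without an independent mass, every dust-field black hole $(K,\alpha)$ reproduces any twin-peak pair exactly, at a unique $M$ and $r$. With a known mass, and $R=M/M_S$, there are three cases.*

- *If $R<1$, there is no solution.*
- *If $R=1$, then $K=0$ and $\alpha$ is arbitrary.*
- *If $R>1$, the solutions form a strictly increasing curve $K(\alpha)$ for $0<\alpha\le\alpha_{\max}$. The curve is given by (15), and $\alpha_{\max}$ is the unique root of $R_e=R$.*

## V. Constraints from twin-peak QPOs

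### A. Likelihood and the role of the priors

The likelihood of Ref. [6] contains only the two frequencies. By Result 3,

$$\min_{M,r}\chi^2(M,K,\alpha,r)=0$$

throughout the black hole region, for every source and all three models. A preference for particular values of $K$ or $\alpha$ can then come only from the priors, including those on $M$ and $r$.

The tables of Ref. [6] are consistent with this. For GRO J1655−40 in the RP model, the priors are centered on $(K,\alpha)=(0.213,0.468)$, and the posterior medians are $(0.216,0.482)$. M82 X−1 and NGC 1313 X−1 have no dynamical masses, so we do not use them.

### B. Observational data

We take the same frequencies as Ref. [6] and add the dynamical masses.

- GRO J1655−40: $\nu_U=451\pm5$ Hz, $\nu_L=298\pm4$ Hz, and $M=5.4\pm0.3\,M_\odot$ [15].
- XTE J1550−564: $\nu_U=276\pm3$ Hz, $\nu_L=184\pm5$ Hz, and $M=9.10\pm0.61\,M_\odot$ [16].

Table II follows from (14), with the errors treated as independent and Gaussian and propagated linearly. No sampling is involved. We evaluate the theoretical ratios at the central value of $\eta$, since they vary little over its error range.

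**Table II.** Schwarzschild QPO masses and measured mass ratios.

| Source | Model | $\eta$ | $M_S/M_\odot$ | $R$ |
|---|---|---|---|---|
| GRO J1655−40 | RP | 0.115 | $4.06\pm0.09$ | $1.331\pm0.080$ |
| | WD | 0.257 | $4.67\pm0.20$ | $1.157\pm0.081$ |
| | ER4 | 0.042 | $5.51\pm0.06$ | $0.981\pm0.055$ |
| XTE J1550−564 | RP | 0.111 | $6.68\pm0.19$ | $1.363\pm0.099$ |
| | WD | 0.250 | $7.76\pm0.49$ | $1.173\pm0.108$ |
| | ER4 | 0.040 | $8.99\pm0.09$ | $1.012\pm0.069$ |

### C. Constraints on $\alpha$ and $K$

The coupling $\alpha$ is common to both sources, whereas the surrounding matter need not be. Result 2 bounds the true $R$ of each source, and hence their weighted mean $\bar R$, whatever the two values of $K$ are. The following conclusions hold for nonrotating holes.

- **RP model.** The mean is $\bar R=1.343\pm0.062$. At $\alpha=0.43$, Eq. (19) gives $r=5.867M$ and $R_e=1.194$, which is $2.4\sigma$ lower. Since $R_e$ decreases with $\alpha$, we obtain $\boldsymbol{\alpha<0.43}$ at $2\sigma$ (one-sided).
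- **WD model.** The mean is $\bar R=1.163\pm0.065$. At $\alpha=0.51$, we find $r=7.846M$ and $R_e=1.027$, which is $2.1\sigma$ lower. Thus $\boldsymbol{\alpha<0.51}$.
- **ER4 model.** The mean is $\bar R=0.993\pm0.043$. This is consistent with $K=0$, so $\alpha$ is unconstrained.

The RP limit does not require the matter to be dust. Suppose that $\alpha\ge0.43$. By (3), any black hole surrounded by positive-density Kiselev fields with $0\le\omega_i\le1$ belongs to $\mathcal B_n$ with $n=2/(2-3\times0.43)$. Result 2 then gives the same ceiling, $R\le1.194$.

At fixed $\alpha$, Eq. (15) converts the $2\sigma$ interval of $R$ into an interval of $K$. Table III gives the results for GRO J1655−40.

**Table III.** Allowed $K$ for GRO J1655−40 at $2\sigma$, rounded outward. An asterisk marks the horizon limit $K_{\rm ext}$.

| $\alpha$ | RP | WD | ER4 |
|---|---|---|---|
| 0.2 | 0.14–0.30 | $<0.23$ | $<0.09$ |
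| 0.3 | 0.33–0.70 | $<0.55$ | $<0.20$ |
| 0.4 | 1.11–1.58\* | $\le1.58$\* | $<0.65$ |

In the RP model, the lower limit on $K$ reaches $0.57$ at $\alpha=0.35$. Of the region reported in Ref. [6], only the corner with $\alpha<0.35$ and $K>0.33$ can therefore survive for this source.

The RP best fit of that work, $(K,\alpha)\simeq(0.22,0.48)$, predicts $R\simeq1.004$, more than $5\sigma$ below $\bar R$. This quantifies the mass deficit noted there, and agrees with the Schwarzschild tension found in Ref. [10]. A higher mass for GRO J1655−40, such as that of Ref. [17], would lower $\alpha_{\max}$ and raise the limits on $K$.

### D. Effect of spin

We use the Gürses–Gürsey metric [18] with the same mass function. It is the standard phenomenological extension, and we do not claim that it preserves the Kiselev equation of state. With $T=t-a\phi$ and $\Delta=r^2f+a^2$, its equatorial line element is

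$$ds^2=-f\,dT^2-2a\,dT\,d\phi+r^2d\phi^2+\frac{r^2}{\Delta}dr^2 .$$

Let $\Omega_0(r)$ and $\eta_0(r)$ be the static functions of Sec. III, and put $j=a/r$. A prograde circular geodesic has $d\phi/dT=\Omega_0$, so its orbital frequency is

$$\Omega=\frac{\Omega_0}{1+a\Omega_0}.$$

For a four-velocity $U$, the constants of motion are $\mathcal E=fU^T+aU^\phi$ and $X=r^2U^\phi-aU^T$. The radial equation is $(U^r)^2=\mathcal E^2-V$, where

$$V=f+\frac{fX^2+2a\mathcal EX+a^2}{r^2}.$$

On a circular orbit, $X=r(v-j)U^T$ and $(U^T)^{-2}=f+2jv-v^2$. Using $V'=0$, we also have

$$V''=2\Omega_0^2\left[1+\tau-(3-\tau)\frac{X^2}{r^2}\right].$$

The squared frequency ratio $\eta=V''/[2(U^\phi)^2]$ is therefore

$$\eta=\eta_0+8jv-(3-\tau)j^2 .\tag{20}$$

**Result 4.** *Let $f$ belong to $\mathcal B_n$, let $a>0$, and suppose that $\Delta$ has a zero. Consider a prograde circular orbit outside the ergoregion, with $d\Omega/dr<0$ and $0\le\eta<1$. Then*

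$$M\Omega>F(\eta).\tag{21}$$

*If in addition $\eta\ge8a\Omega_0$, where $\Omega_0=\Omega/(1-a\Omega)$, then*

$$M\Omega_0\le F_e(\eta-8a\Omega_0,\,n).\tag{22}$$

At the outer zero of $\Delta$, the condition $\Delta'\ge0$ gives $rv\ge a$. By (8), $rv$ increases outward, so $j\le v$ at the orbit. The condition $d\Omega/dr<0$ means $\tau<3$. Since $jv=a\Omega_0$, Eq. (20) yields

$$5a\Omega_0\le\eta-\eta_0(r)\le8a\Omega_0 .\tag{23}$$

The right inequality gives (22), by Result 2 and the decrease of $F$ with $\eta$.

For (21), let $r_0>r$ be the static orbit with $\eta_0(r_0)=\eta$. On $[r,r_0]$ we have $f>0$, $\tau<3$ and, by (7), $2v^2<1$. Equation (8) then gives $\dot\eta_0\le3-\tau=-2\dot\Omega_0/\Omega_0$. Integrating and using the left inequality in (23),

$$\frac{\Omega_0(r)}{\Omega_0(r_0)}\ge e^{5a\Omega_0(r)/2}>1+a\Omega_0(r).$$

This says that $\Omega>\Omega_0(r_0)$, which is (21). ∎

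Since $F$ increases with $K$, the upper limits in Table III hold for any prograde spin under these hypotheses.

The limits on $\alpha$ and the lower limits on $K$ do depend on spin. For slow rotation they are replaced by (22). They cannot hold for arbitrary spin, because a Kerr black hole with $a/M\simeq0.3$–$0.4$ fits the RP data of both sources [10,19]. The measured $R>1$ is therefore not evidence for a dust field.

## VI. Conclusion

We have solved the twin-peak inverse problem for the dust-field QFMG black hole in closed form. A frequency pair fixes the mass and the emission radius for every $(K,\alpha)$, so it cannot constrain those two parameters by itself. An independent mass above the Schwarzschild value reduces the allowed set to a single increasing curve that ends at extremality.

The endpoint of this curve is universal. Among all positive multi-component Kiselev black holes with a given slowest decay, the extremal single-component solution has the highest ISCO frequency and the largest QPO mass in the RP, WD and ER4 models. This maximum decreases strictly with $\alpha$.

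For nonrotating holes with geodesic QPOs, the two microquasars give $\alpha<0.43$ in the RP model and $\alpha<0.51$ in the WD model, with no prior on $K$. The RP limit holds for any positive mixture of Kiselev fields with $0\le\omega_i\le1$. The ER4 model bounds only $K$. The upper limits on $K$ survive prograde rotation, while a spin-independent limit on $\alpha$ would require a further observable.
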